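\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem*{goal}{Goal}

\newcommand{\W}{\mathrm{W}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\reg}{\mathrm{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ideal-free quotients by regularization]{Ideal-free quotients and the dynamical Cuntz semigroup by regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the general quotients of $\W$-semigroups, and of the dynamical Cuntz semigroup, due to Bosa, Perera, Wu and Zacharias. It rests on an explicit idempotent operation on additive preorders, whose fixed points are exactly the kernels of $\W$-morphisms.

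This yields the universal property of the dynamical Cuntz semigroup in full generality, and its compatibility with invariant ideals. We also prove the order embedding of its soft part into the Cuntz semigroup of the crossed product for amenable groups and for exact algebras, and explain why some such restriction is needed for reduced crossed products.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof that a $\W$-semigroup with a group action has a universal quotient in which each orbit becomes a point. This is the central result of Bosa, Perera, Wu and Zacharias \cite{BPWZ}, who obtain it from a theory of quotients that need not come from ideals.

The motivation lies in operator algebras. The Cuntz semigroup $\W(A)$ of a C*-algebra \cite{Cun78} is an ordered monoid with an extra relation $\prec$, which records how an element is approximated from below. The axioms for $\W$-semigroups \cite{APT18,APT20} abstract this structure. When a group acts on $A$, the universal quotient of $\W(A)$ is called the \emph{dynamical Cuntz semigroup}. It is a noncommutative counterpart of Kerr's dynamical comparison \cite{Ker20} and of Ma's type semigroup \cite{Ma21}.

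For a plain ordered monoid, one would just divide by the additive preorder that the action generates. The difficulty is to make $\prec$ descend. In \cite{BPWZ} this is handled by a theory of \emph{pairs} of relations, which may be admissible, prenormal, closed or auxiliary. Such pairs are first generated on sets without addition, where they are described by alternating chains of arbitrary length. Addition is then restored by showing that chains can be summed. We set ourselves the following task.

\begin{goal}
Obtain the quotient from the plain generated preorder by a single formula.
\end{goal}

\subsection{General quotients of $\W$-semigroups}

The \emph{regularization} of an additive preorder $\lesssim$ on a $\W$-semigroup is defined by
\begin{equation}\label{eq:reg}
a\lesssim^{\reg}b\quad\Longleftrightarrow\quad
\text{for every $a'\prec a$ there is $b'\prec b$ with $a'\lesssim b'$.}
\end{equation}
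We call $\lesssim$ \emph{normal} if it equals its regularization. This one equation replaces the definition of a normal pair, and it gives the same quotients (Remark~\ref{rmk:pairs}). Below, $\leq$ is the preorder induced by $\prec$, and the kernel of a morphism is the pullback of $\leq$. Faithfulness is recalled in Paragraph~\ref{pgr:order}.

\begin{thmintro}[see Proposition~\ref{prp:quotient} and Theorem~\ref{thm:fund}]\label{thmA}
The normal preorders on a $\W$-semigroup $S$ are exactly the kernels of $\W$-morphisms defined on $S$. Each of them gives a faithful quotient $S/{\lesssim}$. A $\W$-morphism $f$ from $S$ to a faithful $\W$-semigroup factors through $S/{\lesssim}$ if and only if ${\lesssim}\subseteq\ker f$. The induced map is an order embedding if and only if ${\lesssim}=\ker f$.
\end{thmintro}

This is \cite[Theorem~A]{BPWZ}. Applied to the map induced by a $*$-homomorphism, it gives \cite[Theorem~B]{BPWZ}.

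\subsection{Dynamical Cuntz semigroups}

Let a group $G$ act on $S$. In \cite{BPWZ}, the dynamical preorder $\leq_G$ is the smallest preorder closed under four rules (Paragraph~\ref{pgr:gen}), and $S/G$ is the quotient by it. Our main theorem is \cite[Theorem~C]{BPWZ}, together with a formula for $\leq_G$.

\begin{thmintro}[see Theorem~\ref{thm:main}]\label{thmB}
The preorder $\leq_G$ is the regularization of the additive preorder generated by $\leq$ and the orbit relation. The quotient $S/G$ is a faithful $\W$-semigroup. Every invariant $\W$-morphism from $S$ to a faithful $\W$-semigroup factors uniquely through $S/G$, and this property characterizes $S/G$.
\end{thmintro}

The key is that regularization is idempotent (Lemma~\ref{lma:key}). The lemma treats an arbitrary preorder, so we never need to know how that preorder was generated. There are no pairs, no chains to modify or add, and no separate theory without addition. The proofs of Theorems~\ref{thmA} and~\ref{thmB} occupy Sections~\ref{sec:normal}--\ref{sec:gen} and use only the axioms. They cover every left continuous relation in place of the orbit relation, as in \cite[Theorems~7.6 and~7.7]{BPWZ}.

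Formula \eqref{eq:reg} is modelled on R{\o}rdam's criterion for Cuntz subequivalence and on his regularization of states \cite[Propositions~2.4 and~4.1]{Ror92}. Similar quantifiers appear in the type semigroups of \cite{Ker20,Ma21,KMP25}. Asadi-Vasfi and Phillips \cite[Section~2]{AP26} construct the dynamical Cuntz semigroup of a C*-algebra from the chains of \cite{BPWZ}, and deduce a R{\o}rdam-type criterion for it. We take that criterion as the definition of normality.

On the abstract side, the closest earlier work is that of Antoine, Perera and Thiel. The quotient of $S$ by $\leq$ itself is \cite[Remark~2.6]{APT20}. Combined with their construction of coproducts and coequalizers \cite[Lemmas~3.12--3.14]{APT20}, it also produces a universal object for an action. That route takes three constructions, after which the order must still be identified with $\leq_G$. Our proof of the factorization in Theorem~\ref{thmA} is the usual one, as in \cite[Section~4]{BPWZ}.

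For an action on a C*-algebra, put $\W_G(A)=\W(A)/G$, and let $\Cu_G(A)$ be its completion. Comparing universal properties gives \cite[Theorem~D]{BPWZ} without any lifting of sequences.

\begin{thmintro}[see Theorem~\ref{thm:ideals}]\label{thmC}
If $I$ is an invariant ideal of $A$, then $\W_G(I)$ and $\Cu_G(I)$ embed as closed ideals in $\W_G(A)$ and $\Cu_G(A)$. The quotients are $\W_G(A/I)$ and $\Cu_G(A/I)$.
\end{thmintro}

\subsection{Applications: crossed products}

The universal property provides a morphism $\kappa\colon\Cu_G(A)\to\Cu(A\rtimes G)$. According to \cite[Theorem~E]{BPWZ}, it is an order embedding on soft elements for minimal actions with dynamical strict comparison. That property is used there in the form of almost unperforation of $\Cu_G(A)$. We prove the following version.

\begin{thmintro}[see Theorem~\ref{thm:soft}]\label{thmD}
Suppose that $G$ is amenable or that $A$ is exact. If $\Cu_G(A)$ is almost unperforated, then $\kappa$ is an order embedding on soft elements, for both the full and the reduced crossed product.
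\end{thmintro}

This drops minimality but adds a hypothesis, so it does not recover \cite[Theorem~E]{BPWZ} as stated. For reduced crossed products, that statement is refuted by the recent solution of the quasitrace problem \cite{OAI26,BR26}; see Example~\ref{exa:counter}. For full crossed products we leave it undecided.

\section{Preliminaries}

All monoids are abelian. A relation $R$ on a monoid is \emph{additive} if $a_1Rb_1$ and $a_2Rb_2$ imply $(a_1+a_2)R(b_1+b_2)$.

\begin{pgr}[$\W$-semigroups]
A \emph{$\W$-semigroup} is a monoid $S$ with a transitive relation $\prec$ such that $0\prec a$ for all $a$, and such that the following axioms hold. We write $a^\prec=\{x\in S:x\prec a\}$.
\begin{itemize}
\item[(W1)] Each set $a^\prec$ contains a sequence $a_1\prec a_2\prec\cdots$ such that every $x\prec a$ satisfies $x\prec a_n$ for some $n$.
\item[(W3)] The relation $\prec$ is additive.
\item[(W4)] If $x\prec a+b$, then $x\prec a'+b'$ for some $a'\prec a$ and $b'\prec b$.
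\end{itemize}
By (W1) we can \emph{interpolate}: if $a'\prec a$, then $a'\prec a''\prec a$ for some $a''$.

A \emph{$\W$-morphism} is a monoid homomorphism $f\colon S\to T$ that preserves $\prec$ and is \emph{continuous}, meaning that $t\prec f(a)$ implies $t\prec f(a')$ for some $a'\prec a$. Groups are discrete and act by automorphisms. A morphism $f$ is \emph{invariant} if $f(ga)=f(a)$ for all $g$ and $a$.
\end{pgr}

\begin{pgr}[The induced preorder]\label{pgr:order}
Write $a\leq b$ if $a^\prec\subseteq b^\prec$. This preorder contains $\prec$ and has $0$ as a least element. It is additive by (W4) and (W3), and $a\prec b\leq c$ implies $a\prec c$.

We call $S$ \emph{faithful} if $\leq$ is antisymmetric and $a\leq b\prec c$ implies $a\prec c$. The further axiom (W2) listed in \cite{BPWZ}, namely $a=\sup a^\prec$, then holds by interpolation. The \emph{kernel} of a $\W$-morphism is $\ker f=\{(a,b):f(a)\leq f(b)\}$.
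\end{pgr}

\section{Normality}\label{sec:normal}

Fix a $\W$-semigroup $S$. Recall that an additive preorder $\lesssim$ on $S$ is \emph{normal} if it equals the relation $\lesssim^\reg$ of \eqref{eq:reg}. Taking $b'=a'$ shows that $\lesssim^\reg$ always contains $\leq$. Hence every normal preorder contains $\leq$ and $\prec$.

\begin{lma}\label{lma:key}
If $\lesssim$ is an additive preorder containing $\leq$, then $\lesssim^\reg$ is a normal preorder.
\end{lma}

\begin{proof}
Reflexivity and transitivity are immediate from \eqref{eq:reg}. Let $a_i\lesssim^\reg b_i$ for $i=1,2$, and let $x\prec a_1+a_2$. By (W4), $x\prec a_1'+a_2'$ with $a_i'\prec a_i$. Choose $b_i'\prec b_i$ with $a_i'\lesssim b_i'$. Then $x\lesssim b_1'+b_2'\prec b_1+b_2$, so $\lesssim^\reg$ is additive.

Suppose that $a\lesssim^\reg b$ and $a'\prec a$. Choose $b'$ and $b''$ with $a'\lesssim b'\prec b''\prec b$. Every $x\prec a'$ satisfies $x\lesssim b'\prec b''$, so $a'\lesssim^\reg b''$. Thus $a\lesssim^{\reg\reg}b$.

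Conversely, suppose that $a\lesssim^{\reg\reg}b$ and $a'\prec a$. Interpolate $a'\prec a''\prec a$, and choose $b''\prec b$ with $a''\lesssim^\reg b''$. Then $a'\lesssim b'$ for some $b'\prec b''\prec b$. Thus $a\lesssim^\reg b$.
\end{proof}

Given a normal preorder $\lesssim$, let $S/{\lesssim}$ be the monoid obtained by identifying $a$ and $b$ when $a\lesssim b\lesssim a$. Put
\[
[a]\prec[b]\quad\Longleftrightarrow\quad a\lesssim b'\prec b\ \text{ for some } b'\in S.
\]

\begin{prp}\label{prp:quotient}
The quotient $S/{\lesssim}$ is a faithful $\W$-semigroup, and the map $\pi\colon a\mapsto[a]$ is a $\W$-morphism with kernel $\lesssim$.
\end{prp}

\begin{proof}
If $a_0\lesssim a\lesssim b'\prec b\lesssim b_0$, then normality gives $b_0'\prec b_0$ with $a_0\lesssim b'\lesssim b_0'$. So the new relation is well defined and absorbs $\lesssim$ on both sides. It is contained in $\lesssim$, and is therefore transitive. Clearly it is additive and $\pi$ preserves $\prec$. In particular, $[0]\prec[a]$ for all $a$.

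Let $(a_n)$ be as in (W1) for $a$. If $x\lesssim a'\prec a$, then $a'\prec a_n$ for some $n$, whence $[x]\prec[a_n]$. This proves both (W1) for the quotient and the continuity of $\pi$. If $x\lesssim c\prec a+b$, then $c\prec a'+b'$ with $a'\prec a$ and $b'\prec b$, whence $[x]\prec[a']+[b']$. This proves (W4).

Finally, $[a]^\prec\subseteq[b]^\prec$ holds if and only if $[a']\prec[b]$ for all $a'\prec a$. This says that $a\lesssim^\reg b$, that is, $a\lesssim b$. So $\ker\pi={\lesssim}$ and the induced preorder is antisymmetric. Faithfulness now follows from the absorption noted above.
\end{proof}

\begin{rmk}[Comparison with normal pairs]\label{rmk:pairs}
This remark only translates terminology. A \emph{normal pair} in \cite[Section~3]{BPWZ} consists of an additive transitive relation ${\preccurlyeq}\supseteq{\prec}$ with ${\preccurlyeq}={\preccurlyeq}\circ{\prec}$, and an additive preorder $\lesssim$, such that
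\begin{enumerate}[label={\rm(\alph*)}]
\item $a\lesssim b$ whenever $a^{\lesssim\circ\preccurlyeq}\subseteq b^{\lesssim\circ\preccurlyeq}$;
\item ${\prec}\circ{\lesssim}\subseteq{\prec}\circ{\lesssim}\circ{\prec}$.
\end{enumerate}
Its quotient is the antisymmetrization of $\lesssim$, equipped with ${\lesssim}\circ{\preccurlyeq}$.

By (a) and transitivity, ${\preccurlyeq}\subseteq{\lesssim}$. Hence ${\lesssim}\circ{\preccurlyeq}={\lesssim}\circ{\preccurlyeq}\circ{\prec}={\lesssim}\circ{\prec}$. Now (a) reads ${\lesssim^\reg}\subseteq{\lesssim}$, and by interpolation (b) reads ${\lesssim}\subseteq{\lesssim^\reg}$. So $\lesssim$ is normal, and the quotient by the pair is $S/{\lesssim}$. Conversely, each normal preorder gives a normal pair $(\prec,\lesssim)$. The order on such pairs, used in \cite[Theorem~4.4]{BPWZ}, is inclusion of the preorders.
\end{rmk}

\section{The fundamental theorem}

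\begin{thm}\label{thm:fund}
Let $f\colon S\to T$ be a $\W$-morphism.
\begin{enumerate}
\item The kernel of $f$ is normal. In particular, $f$ preserves $\leq$.
\item Let $p\colon S\to Q$ be a surjective $\W$-morphism, and let $Q$ and $T$ be faithful. There is a $\W$-morphism $h$ with $f=h\circ p$ if and only if $\ker p\subseteq\ker f$. It is unique, and it is an order embedding if and only if $\ker p=\ker f$. In that case $h$ is an isomorphism onto $f(S)$, with the relation $\prec$ inherited from $T$.
\end{enumerate}
\end{thm}

\begin{proof}
(i): The kernel is an additive preorder. If $f(a)\leq f(b)$ and $a'\prec a$, then $f(a')\prec f(b)$. By continuity, $f(a')\prec f(b')$ for some $b'\prec b$. So $\ker f\subseteq(\ker f)^\reg$. Conversely, let $(a,b)\in(\ker f)^\reg$ and $t\prec f(a)$. We find first $a'\prec a$ and then $b'\prec b$ with $t\prec f(a')\leq f(b')\prec f(b)$. Thus $t\prec f(b)$, and so $f(a)\leq f(b)$.

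(ii): The inclusion is necessary because $h$ preserves $\leq$. If it holds, then $h(p(a))=f(a)$ defines a monoid homomorphism, and this is the only candidate. If $p(a)\prec p(b)$, then $p(a)\prec p(b')$ for some $b'\prec b$. Hence $f(a)\leq f(b')\prec f(b)$, and $f(a)\prec f(b)$ since $T$ is faithful. If $t\prec f(a)$, then $t\prec f(a')$ for some $a'\prec a$, and $p(a')\prec p(a)$. So $h$ is a $\W$-morphism.

Equality of the kernels says precisely that $h$ is an order embedding. In that case, exchanging $p$ and $f$ in the argument above shows that $h$ also reflects $\prec$.
\end{proof}

\section{Generating normal preorders}\label{sec:gen}

\begin{pgr}[The preorder generated by a relation]\label{pgr:gen}
A relation $R$ on $S$ is \emph{left continuous} if, whenever $a'\prec a$ and $aRb$, there are $u,v$ with $a'\prec u$, $uRv$ and $v\prec b$. Following \cite[Paragraph~7.1]{BPWZ}, let $\leq_R$ be the smallest preorder $\lessapprox$ such that $a\lessapprox b$ in each of these cases:
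\begin{enumerate}
\item $a\leq b$;
\item $aRb$;
\item $c\lessapprox b$ for every $c\prec a$;
\item $a=a_1+a_2$ and $b=b_1+b_2$, with $a_1\lessapprox b_1$ and $a_2\lessapprox b_2$.
\end{enumerate}
Omitting rule (iii) gives the plain additive preorder generated by $\leq$ and $R$, which we denote by $\lesssim_R$.
\end{pgr}

\begin{thm}\label{thm:gen}
If $R$ is left continuous, then ${\leq_R}={\lesssim_R^\reg}$, and this is the smallest normal preorder containing $R$. Consequently, a $\W$-morphism $f$ from $S$ to a faithful $\W$-semigroup factors, uniquely, through $S/{\leq_R}$ if and only if $R\subseteq\ker f$.
\end{thm}

\begin{proof}
Every normal preorder $\lessapprox$ obeys rules (i) and (iv). It also obeys (iii). Indeed, in that case, given $a'\prec a$, we interpolate $a'\prec c\prec a$, and $c\lessapprox b$ yields $b'\prec b$ with $a'\lessapprox b'$. So every normal preorder containing $R$ contains $\leq_R$.

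By Lemma~\ref{lma:key} the preorder $\lesssim_R^\reg$ is normal, and by left continuity it contains $R$. Hence it contains $\leq_R$. Conversely, if $a\lesssim_R^\reg b$, then every $c\prec a$ satisfies $c\lesssim_Rb$, and hence $c\leq_Rb$. Rule (iii) gives $a\leq_Rb$.

Since kernels are normal, $R\subseteq\ker f$ is equivalent to ${\leq_R}\subseteq\ker f$. The last claim follows from Proposition~\ref{prp:quotient} and Theorem~\ref{thm:fund}.
\end{proof}

Now let $G$ act on $S$, and let $R=\{(gb,b):g\in G,\ b\in S\}$ be the orbit relation. We write $\lesssim_G$ and $\leq_G$ for $\lesssim_R$ and $\leq_R$. Put $S/G=S/{\leq_G}$, with quotient map $\pi_G$.

\begin{thm}\label{thm:main}
We have ${\leq_G}={\lesssim_G^\reg}$. The quotient $S/G$ is a faithful $\W$-semigroup, and $\pi_G$ is an invariant $\W$-morphism. For every invariant $\W$-morphism $f\colon S\to T$ with $T$ faithful, there is a unique $\W$-morphism $f_G\colon S/G\to T$ with $f=f_G\circ\pi_G$, and $f_G$ preserves the order. These properties determine $(S/G,\pi_G)$ up to a unique isomorphism.
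\end{thm}

\begin{proof}
The orbit relation is left continuous: if $a'\prec gb$, interpolate $a'\prec u\prec gb$ and take $v=g^{-1}u$. It is symmetric, so a morphism to a faithful $\W$-semigroup is invariant exactly when its kernel contains $R$. Now apply Theorem~\ref{thm:gen}. Two pairs with the stated properties factor through each other, and by uniqueness the two factorizations are mutually inverse.
\end{proof}

\begin{rmk}
The statements in \cite[Remark~4.5, Theorems~7.7 and~8.6]{BPWZ} allow an arbitrary $\W$-semigroup $T$, and factor the composite $S\to T\to T/{\leq}$. They are included above: $\leq$ is normal, being the kernel of the identity, so $T/{\leq}$ is faithful.
\end{rmk}

\section{Invariant closed ideals}

\begin{pgr}[Completions]
We use the following facts from \cite[Chapters~2 and~3]{APT18} and \cite[Section~2]{APT20}. A $\Cu$-semigroup with its way-below relation $\ll$ is a faithful $\W$-semigroup, and $\Cu$-morphisms are the $\W$-morphisms between $\Cu$-semigroups.

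The \emph{completion} $\gamma(S)$ is the $\Cu$-semigroup of classes of $\prec$-increasing sequences in $S$, where $[(a_n)]\leq[(b_m)]$ if each $a_n$ satisfies $a_n\prec b_m$ for some $m$. Axiom (W1) defines a $\W$-morphism $\eta\colon S\to\gamma(S)$, and $[(a_n)]=\sup_n\eta(a_n)$. Every $\W$-morphism from $S$ to a $\Cu$-semigroup factors uniquely through $\eta$.

For a C*-algebra $A$, let $\W(A)$ be the monoid of Cuntz classes in $M_\infty(A)_+$. Put $[a]\prec[b]$ if $a\precsim(b-\eps)_+$ for some $\eps>0$. This is a faithful $\W$-semigroup, its induced order is given by $\precsim$, and $\gamma(\W(A))\cong\Cu(A)$. Thus $\Cu_G(A)=\gamma(\W(A)/G)$.
\end{pgr}

\begin{pgr}[Ideals]
A \emph{closed ideal} of $S$ is a submonoid $J$ such that $a\in J$ if and only if $a^\prec\subseteq J$. It is hereditary for $\leq$, so it contains all summands of its elements.

The relation $R=J\times\{0\}$ is left continuous, since $0\prec0$. Here $a\lesssim_Rb$ means that $a\leq b+y$ for some $y\in J$. We write $\leq_J$ for $\leq_R$, and $S/J$ for the quotient. By \eqref{eq:reg}, interpolation and (W4), $a\leq_Jb$ holds if and only if each $x\prec a$ satisfies $x\prec b+y$ for some $y\in J$. This is the definition in \cite[Paragraph~5.4]{BPWZ}. By Theorem~\ref{thm:gen}, $S/J$ is universal for morphisms to faithful $\W$-semigroups that vanish on $J$.

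If $S$ is a $\Cu$-semigroup, then the antisymmetrization of $\lesssim_R$ is a $\Cu$-semigroup and the quotient map is a $\Cu$-morphism \cite[Lemma~5.1.2]{APT18}. By Theorem~\ref{thm:fund}, this usual quotient is $S/J$.
\end{pgr}

\begin{prp}\label{prp:ideals}
Let $G$ act on $S$, and let $J$ be an invariant closed ideal. Then $J/G$ and $\gamma(J/G)$ embed as closed ideals in $S/G$ and $\gamma(S/G)$, and
\[
(S/G)/(J/G)\cong(S/J)/G,\qquad \gamma(S/G)/\gamma(J/G)\cong\gamma((S/J)/G).
\]
\end{prp}

\begin{proof}
The preorder $\lesssim_G$ is the transitive closure of $\leq$ and of the moves that replace $\sum_jd_j$ by $\sum_jg_jd_j$, because both relations are stable under adding a fixed element. A step that ends in $J$ takes place entirely within $J$. So, for $b\in J$, we have $a\lesssim_Gb$ in $S$ if and only if $a\in J$ and $a\lesssim_Gb$ in $J$. By \eqref{eq:reg} and closedness, the same holds for $\leq_G$. Hence $J/G$ is identified with the hereditary submonoid $K=\pi_G(J)$, and $\pi_G^{-1}(K)=J$. If $[a]^\prec\subseteq K$, then $a^\prec\subseteq J$, so $K$ is closed.

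The description of $\gamma$ shows that $\gamma(K)$ is a hereditary submonoid of $\gamma(S/G)$, with the inherited order. Suppose that $[(a_n)]$ is the supremum of an increasing sequence in $\gamma(K)$. Each $\eta(a_n)$ is way below this supremum, so it belongs to $\gamma(K)$. Thus $a_n^\prec\subseteq K$ and $a_n\in K$. So $\gamma(K)$ is closed under such suprema, and is a closed ideal.

The action descends to $S/J$. Both sides of the first isomorphism are universal for invariant morphisms from $S$ to faithful $\W$-semigroups that vanish on $J$. A $\Cu$-morphism vanishes on $\gamma(K)$ exactly when it vanishes on $\eta(K)$. So both sides of the second are universal for such morphisms with values in $\Cu$-semigroups.
\end{proof}

\begin{thm}\label{thm:ideals}
Let $G$ act on a C*-algebra $A$, and let $I$ be an invariant closed two-sided ideal. Then $\W_G(I)$ and $\Cu_G(I)$ embed as closed ideals in $\W_G(A)$ and $\Cu_G(A)$, and
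\[
\W_G(A)/\W_G(I)\cong\W_G(A/I),\qquad \Cu_G(A)/\Cu_G(I)\cong\Cu_G(A/I).
\]
\end{thm}

\begin{proof}
The morphism $q\colon\W(A)\to\W(A/I)$ is surjective and equivariant, and $J=q^{-1}(0)$ is an invariant closed ideal. An approximate unit of $I$ shows that Cuntz subequivalence in $M_\infty(I)_+$ can be tested inside $I$, so $J\cong\W(I)$. By Proposition~\ref{prp:ideals} and Theorem~\ref{thm:fund}, it remains to check that $\ker q\subseteq{\leq_J}$. The argument is standard; compare \cite{CRS10}.

Let $a,b\in M_n(A)_+$ satisfy $q([a])\leq q([b])$, and let $\eps>0$. There are $z\in M_n(A)$ and $c=c^*\in M_n(I)$ with $\|a-zbz^*-c\|<\eps$. Then $a-\eps\leq zbz^*+|c|$. Multiplying on both sides by $(a-\eps)_+$ gives $[(a-\eps)_+]\leq[b]+[|c|]$. So $[(a-\eps)_+]\leq_J[b]$ for all $\eps$, and rule (iii) yields $[a]\leq_J[b]$.
\end{proof}

\section{Dynamical strict comparison}

Let $\alpha$ be an action of $G$ on $A$, and let $u_g$ be the canonical unitaries of the full or reduced crossed product. They implement $\alpha$, so the natural map $\iota\colon\W(A)\to\Cu(A\rtimes G)$ is invariant. Put $\rho=\eta\circ\pi_G$. By Theorem~\ref{thm:main} there is a unique $\Cu$-morphism $\kappa\colon\Cu_G(A)\to\Cu(A\rtimes G)$ with $\kappa\circ\rho=\iota$.

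\begin{pgr}[Soft elements and functionals]\label{pgr:soft}
A $\Cu$-semigroup is \emph{almost unperforated} if $(k+1)x\leq ky$ for some $k$ implies $x\leq y$. An element $x$ is \emph{soft} if each $x'\ll x$ satisfies $(k+1)x'\leq kx$ for some $k$. A \emph{functional} is a monoid homomorphism to $[0,\infty]$ that preserves the order and suprema of increasing sequences. We quote three results.
\begin{enumerate}
\item In an almost unperforated $\Cu$-semigroup, if $x$ is soft and $\lambda(x)\leq\lambda(y)$ for all functionals $\lambda$, then $x\leq y$ \cite[Theorem~5.3.12]{APT18}.
\item The formula $d_\tau([a])=\lim_n\tau(a^{1/n})$ is a bijection from the lower semicontinuous $2$-quasitraces on $A$ to the functionals on $\Cu(A)$ \cite[Theorem~4.4]{ERS11}.
\item If $A$ is exact, these quasitraces are traces \cite{Haa14}, \cite[Remark~2.29]{BK04}.
\end{enumerate}
\end{pgr}

\begin{thm}\label{thm:soft}
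Assume that $\Cu_G(A)$ is almost unperforated. Assume also that $G$ is amenable, or that every invariant lower semicontinuous $2$-quasitrace on $A$ is a trace. If $x,y\in\Cu_G(A)$ satisfy $\kappa(x)\leq\kappa(y)$ and $x$ is soft, then $x\leq y$.
\end{thm}

\begin{proof}
The full crossed product maps onto the reduced one, so it is enough to treat the latter. Fix a functional $\lambda$ on $\Cu_G(A)$, and put $\mu=\lambda\circ\rho$. By Paragraph~\ref{pgr:soft}(i), we must show that $\lambda(x)\leq\lambda(y)$. Write $x=\sup_n\rho(s_n)$ and $y=\sup_m\rho(t_m)$ with $\ll$-increasing sequences. Each $\iota(s_n)$ lies below some $\iota(t_m)$. It therefore suffices to prove that $\mu([a])\leq\mu([b])$ whenever $a,b\in M_k(A)_+$ satisfy $a\precsim b$ in $M_k(A)\rtimes G$.

Suppose first that $G$ is amenable. We use the familiar compression to F{\o}lner sets. Given $\eps>0$, choose a finite sum $z=\sum_{g\in L}z_gu_g$ with $\|a-zbz^*\|<\eps$. In the regular representation, $a$ is the diagonal matrix $(\alpha_{h^{-1}}(a))_{h\in G}$, and likewise for $b$. For finite $F\subseteq G$, let $P_F$ be the coordinate projection. Then $P_Fz=P_FzP_{L^{-1}F}$ is a finite matrix over $M_k(A)$. Compress by $P_F$, and recall that $\|c-d\|<\eps$ implies $(c-\eps)_+\precsim d$ for positive $c,d$ \cite[Proposition~2.2]{Ror92}. We get
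\[
\bigoplus_{h\in F}\alpha_{h^{-1}}((a-\eps)_+)\precsim\bigoplus_{h\in L^{-1}F}\alpha_{h^{-1}}(b)\quad\text{in }M_\infty(A).
\]
Hence $|F|\,\mu([(a-\eps)_+])\leq|L^{-1}F|\,\mu([b])$. Let $F$ run through a F{\o}lner net, and then let $\eps\to0$.

In the second case we argue as in \cite[Theorem~11.11]{BPWZ}. By Paragraph~\ref{pgr:soft}(ii), the functional $\lambda\circ\gamma(\pi_G)$ equals $d_\tau$ for a unique $\tau$. This $\tau$ is invariant, and hence a trace. Let $E$ be the canonical conditional expectation onto $A$. For $z\in A\rtimes G$ with coefficients $z_g=E(zu_g^*)$, we have norm convergent sums
\[
E(zz^*)=\sum_gz_gz_g^*,\qquad E(z^*z)=\sum_g\alpha_{g^{-1}}(z_g^*z_g).
\]
Since $\tau$ is additive, lower semicontinuous and invariant, $\tau\circ E$ is a lower semicontinuous trace. Therefore $\mu([a])=d_{\tau\circ E}([a])\leq d_{\tau\circ E}([b])=\mu([b])$.
\end{proof}

The proof of \cite[Theorem~11.11]{BPWZ} asserts that $\tau\circ E$ is a quasitrace for every invariant quasitrace $\tau$. The next example shows that both this assertion and, for reduced crossed products, the conclusion can fail. It is the only place where we rely on a result from a preprint.

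\begin{exa}\label{exa:counter}
By \cite{OAI26} (see also \cite{BR26}), there is a simple, unital, stably finite C*-algebra $B$ such that $B\otimes_{\min}C^*_{\mathrm{red}}(\mathbb F_2)$ is properly infinite. Let $G=\mathbb F_2$ act trivially on $A=B\otimes M_{2^\infty}$. The algebra $A$ is simple and stably finite, and the action is minimal. Moreover, $\Cu_G(A)=\Cu(A)$ is almost unperforated, because $A\otimes\mathcal K$ absorbs the Jiang--Su algebra \cite[Theorem~4.5]{Ror04}.

Let $e_n\in\Cu(A)$ be the class of a projection of trace $2^{-n}$ in $M_{2^\infty}$. Put $x=\sum_{n\geq0}e_n$, so that $e_0\leq x\leq2e_0$. For $k=2^{N+2}-2$ we have $e_0+\dots+e_N=ke_{N+1}$ and $(k+1)e_{N+1}\leq x$. Hence $(k+1)(e_0+\dots+e_N)\leq kx$, which shows that $x$ and $2x$ are soft. If $2x\leq x$, then $4e_0\leq4x\leq x\leq2e_0$, contradicting stable finiteness.

On the other hand, the reduced crossed product $A\otimes_{\min}C^*_{\mathrm{red}}(\mathbb F_2)$ has a properly infinite unit. So it has no normalized quasitrace, and
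\[
\kappa(2x)\leq4\kappa(e_0)\leq\kappa(e_0)\leq\kappa(x).
\]
Thus $\kappa$ is not an order embedding on soft elements.
\end{exa}

\end{document}
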